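\documentclass[11pt]{amsart}

\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{Flag complexes and forbidden cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homology of a flag complex is controlled by its largest induced cross-polytope. If a flag complex on $n$ vertices has no induced copy of the boundary of the $(t+1)$-dimensional cross-polytope, then its Betti numbers sum to at most $(Cn/t)^{17t}$, which is optimal up to the constant in the exponent. Consequently, for every graph $H$, the largest total Betti number of the clique complex of an induced-$H$-free graph grows either polynomially or exponentially. This settles a problem left open by Adiprasito, Nevo and Tyomkyn. We also show that the regularity of an edge ideal in $n$ variables exceeds the induced matching number by a factor of $O(\log\log n)$ at most, and we extend both results to complexes whose missing faces have bounded size.
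\end{abstract}

\maketitle

\section{Introduction and Overview}\label{sec:Intro}
The cliques of a graph form a simplicial complex, and the complexes that arise in this way are called \textit{flag}. Although a flag complex is determined by its edges, its homology can be exponentially large. Fix a field $\Bbbk$, write $\beta_i(\Delta)$ for the dimension of the reduced homology group $\widetilde{H}_i(\Delta;\Bbbk)$, and call $b(\Delta):=\sum_{i\geq -1}\beta_i(\Delta)$ the \textit{total Betti number} of $\Delta$. Adamaszek~\cite{Adamaszek} proved that every flag complex on $n$ vertices satisfies $b(\Delta)\leq 4^{n/5}$, and that equality can hold whenever $5$ divides $n$.

Adiprasito, Nevo and Tyomkyn~\cite{ANT} studied how this bound changes when an induced subgraph is forbidden. For a graph $H$, let $b_H(n)$ be the largest total Betti number of the clique complex of a graph that has at most $n$ vertices and no induced copy of $H$. They showed that $\lim_{n\to\infty} b_H(n)^{1/n}$ exists, and that it takes exactly five values as $H$ varies. The limit is $1$ precisely when $H$ is a complete multipartite graph whose parts have size at most $2$. Whether $b_H(n)$ is then bounded by a polynomial was left open, even for the $4$-cycle, where their bounds are $\Omega(n^{3/2})$ and $n^{O(\log n)}$. We prove that it is, for every such $H$:

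\begin{theorem}\label{thm:Dichotomy}
Let $H$ be a complete multipartite graph with $t+1\geq 2$ parts, each of size $1$ or $2$. Then for all $n\geq 3t$,
\[\Big(\frac{n}{2t}\Big)^{t}\leq b_H(n)\leq \Big(\frac{Cn}{t}\Big)^{17t},\]
where $C$ is an absolute constant. Consequently, for an arbitrary non-empty graph $H$, either $b_H(n)$ is bounded by a polynomial in $n$, or $b_H(n)\geq 2^{\lfloor n/6\rfloor}$ for all $n$.
\end{theorem}

The relevant obstruction is the boundary complex $O_s$ of the $s$-dimensional cross-polytope, i.e. the join of $s$ copies of the two-point complex. For a simplicial complex $\Delta$, let $\nu(\Delta)$ be the largest $s$ such that $O_s$ is an induced subcomplex of the link of some (possibly empty) face of $\Delta$. If $\Delta$ is flag, then links are induced subcomplexes, and $\nu(\Delta)$ is the \textit{induced matching number} of the graph of non-edges of $\Delta$. Balas--Yu~\cite{BalasYu} and Alekseev~\cite{Alekseev} proved that flag complexes with bounded $\nu$ have polynomially many facets. Theorem~\ref{thm:Dichotomy} follows from a homological analog of their result:

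\begin{theorem}\label{thm:FlagBetti}
There is an absolute constant $C$ such that if $n\geq 2t\geq 2$, then every flag complex $\Delta$ with at most $n$ vertices and $\nu(\Delta)\leq t$ satisfies $b(\Delta)\leq (Cn/t)^{17t}$.
\end{theorem}

We can also bound the degrees in which homology occurs. Let $\reg(\Delta)$ be the largest $k$ such that $\beta_{k-1}(\Gamma)\neq 0$ for some induced subcomplex $\Gamma$ of $\Delta$. This is the Leray number of $\Delta$, and by Hochster's formula it is the Castelnuovo--Mumford regularity of the Stanley--Reisner ring $\Bbbk[\Delta]$. Flag complexes satisfy $\reg(\Delta)\geq\nu(\Delta)$ (see~\cite{Katzman}), while the examples of Januszkiewicz--\'{S}wi\k{a}tkowski~\cite{JS} show that $\reg(\Delta)$ can be arbitrarily large when $\nu(\Delta)=1$. In this last case, Dao--Huneke--Schweig~\cite{DHS} proved that $\reg(\Delta)=O(\log n)$, and Constantinescu--Kahle--Varbaro~\cite{CKV} obtained a doubly logarithmic bound under a Cohen--Macaulay hypothesis. Our bound holds for all flag complexes:

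\begin{theorem}\label{thm:FlagReg}
There is an absolute constant $C$ such that if $n\geq 2t\geq 2$, then every flag complex $\Delta$ with at most $n$ vertices and $\nu(\Delta)\leq t$ satisfies $\reg(\Delta)\leq Ct\ln\ln(2n/t)$.
\end{theorem}

A \textit{missing face} is a minimal non-face, so a complex is flag exactly when its missing faces have at most two elements. Any fixed bound on their size is enough:

\begin{theorem}\label{thm:General}
For all integers $h\geq 2$ and $t\geq 1$, there is a constant $c=c(h,t)$ with the following property. If $\Delta$ is a simplicial complex with $n\geq 3$ vertices, all of its missing faces have at most $h$ elements, and $\nu(\Delta)\leq t$, then $b(\Delta)\leq n^c$ and $\reg(\Delta)\leq c\ln\ln n$.
\end{theorem}

Polynomial growth of Betti numbers was proposed by Kalai and Meshulam as a homological counterpart of bounded VC-dimension; see \cite[Sec.~2]{BaranyKalai} for their conjectures. Our method relates the two notions when the Helly number is bounded. Recall that a family of subsets of a non-empty set has \textit{dual VC-dimension} at most $a$ if no $a+1$ of its members have all $2^{a+1}$ regions of their Venn diagram non-empty.

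\begin{corollary}\label{cor:Nerve}
Let $\Delta$ be the nerve of a family of $n$ sets with Helly number at most $h$ and dual VC-dimension at most $a$, where $h\geq 2$ and $1\leq a\leq n$. Then $b(\Delta)\leq (C_hn/a)^{5ha}$ and $\reg(\Delta)\leq C_h\,a\ln\ln(3n/a)$, where $C_h$ depends only on $h$.
\end{corollary}

None of these constants depends on $\Bbbk$. Our starting point is the argument by which Chong and Nevo~\cite[Thm.~4.2]{ChongNevo} brought homology into Frohmader's theorem~\cite{Frohmader}. They choose a subcomplex to keep by counting faces, namely the closed star of a vertex that lies in the most top-dimensional faces. They then delete the other vertices one at a time, and charge each deletion to the homology of a link. (The underlying Mayer--Vietoris inequality is also a main tool in \cite{Adamaszek,ANT}.) We use the same scheme with a different count. A flag complex with non-zero homology has two disjoint facets, so we count \emph{pairs} of facets, keeping a vertex if it lies in many pairs and deleting it otherwise. Either the vertex is kept and the pairs through it can be discarded, or its link inherits only a small fraction of the pairs. This is reminiscent of the Kleitman--Winston algorithm~\cite{KleitmanWinston}, and the outcome can be read as a decision tree in the sense of Forman~\cite{Forman}.

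\textbf{Outline:}
Section~\ref{sec:Preliminaries} fixes notation and bounds the number of facets in terms of $\nu$. Section~\ref{sec:Facets} contains the main step (Theorem~\ref{thm:Reduction}), which reduces the homology of a complex with few facets to that of much smaller complexes. We iterate this step in Section~\ref{sec:UpperBounds} to prove Theorems~\ref{thm:FlagBetti}--\ref{thm:General} and Corollary~\ref{cor:Nerve}. Theorem~\ref{thm:Dichotomy} is deduced in Section~\ref{sec:Forbidden}, and Section~\ref{sec:Remarks} lists some questions that remain.

\section{Preliminaries}\label{sec:Preliminaries}
We abbreviate $A\cup\{u\}$ and $A\setminus\{u\}$ to $A+u$ and $A-u$. We shall use the following standard estimate: If $n\geq 0$ and $s\geq 1$ are integers, and $y\geq 1$ is a real number with $n\leq ys$, then
\begin{equation}\label{eqn:Binomial}
\sum_{i=0}^{s}\binom{n}{i}\leq y^s\Big(1+\frac1y\Big)^n\leq (ey)^s.
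\end{equation}

\subsection{Simplicial complexes and their minors}\label{subsec:Minors}
A \textit{simplicial complex} on a finite \textit{ground set} $V$ is a family $\Delta$ of subsets of $V$, called \textit{faces}, that contains $\emptyset$ and is closed under taking subsets. An element $u\in V$ is a \textit{vertex} if $\{u\}\in\Delta$; we allow $V$ to contain non-vertices. The \textit{facets} of $\Delta$ are its maximal faces, and $N(\Delta)$ denotes their number. The \textit{missing faces} are the minimal subsets of $V$ that are not faces. We call $\Delta$ \textit{acyclic} if $b(\Delta)=0$. Note that $\beta_{-1}(\{\emptyset\})=1$, so the complex $\{\emptyset\}$ is not acyclic. We set $\beta_i=0$ for $i<-1$.

Given a face $\tau\in\Delta$ and a set $W\subseteq V\setminus\tau$, define
\[\Delta(\tau,W):=\{\sigma\subseteq W:\sigma\cup\tau\in\Delta\},\]
regarded as a complex on the ground set $W$. Thus $\Delta(\tau,V\setminus\tau)$ is the \textit{link} of $\tau$, and $\Delta[W]:=\Delta(\emptyset,W)$ is the subcomplex \textit{induced} by $W$. The complexes $\Delta(\tau,W)$ are the \textit{minors} of $\Delta$, and $\nu(\Delta)$ is the largest $s$ such that $O_s$ is isomorphic to a minor. A minor of a minor is again a minor, so $\nu$ does not increase when we pass to a minor.

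\begin{lemma}\label{lem:Minors}
Let $\Gamma=\Delta(\tau,W)$ be a minor of $\Delta$.
\begin{enumerate}
\item Every missing face of $\Gamma$ equals $M\cap W$ for some missing face $M$ of $\Delta$.
\item Every facet of $\Gamma$ equals $F\cap W$ for some facet $F$ of $\Delta$ that contains $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is a missing face of $\Gamma$, then $\sigma\cup\tau$ contains a missing face $M$ of $\Delta$. The set $M\cap W$ is a non-face of $\Gamma$ contained in $\sigma$, so it equals $\sigma$. If $\sigma$ is a facet of $\Gamma$, then choose a facet $F\supseteq\sigma\cup\tau$ of $\Delta$. The set $F\cap W$ is a face of $\Gamma$ containing $\sigma$, so it equals $\sigma$.
\end{proof}

\subsection{Deleting vertices}\label{subsec:Deletion}
The next inequality is well known; cf. \cite[Lem.~4.1]{ChongNevo}.

\begin{lemma}\label{lem:Deletion}
Let $\Delta(\tau,W)$ be a minor of $\Delta$, and let $u\in W$. Then for every integer $i$,
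\[\beta_i(\Delta(\tau,W))\leq\beta_i(\Delta(\tau,W-u))+\beta_{i-1}(\Delta(\tau+u,W-u)),\]
where the last term is omitted if $\tau+u\notin\Delta$.
\end{lemma}

\begin{proof}
The augmented chain complex of $\Delta(\tau,W-u)$ is a subcomplex of that of $\Delta(\tau,W)$. The quotient is spanned by the faces that contain $u$. It is zero if $\tau+u\notin\Delta$, and otherwise it is the augmented chain complex of $\Delta(\tau+u,W-u)$ shifted by one degree. The long exact sequence in homology gives the inequality.
\end{proof}

Applying Lemma~\ref{lem:Deletion} in turn to all elements outside a given set $R\subseteq V$, we get
\begin{equation}\label{eqn:DeleteAll}
b(\Delta)\leq\sum_{\tau\in\Delta,\ \tau\cap R=\emptyset}b(\Delta(\tau,R)).
\end{equation}

\subsection{Cross-polytopes and the number of facets}\label{subsec:FewFacets}
The first part of the following lemma is essentially Alekseev's bound~\cite{Alekseev}, and a polynomial bound in the setting of the second part is due to Yolov~\cite{Yolov}. We include a short proof of both.

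\begin{lemma}\label{lem:FewFacets}
Let $\Delta$ be a complex on a ground set $V$ of size $m$. Suppose that all missing faces of $\Delta$ have at most $h$ elements, where $h\geq 2$, and that $\nu(\Delta)\leq t$.
\begin{enumerate}
\item If $h=2$, then $N(\Delta)\leq\sum_{i=0}^{2t}\binom{m}{i}$.
\item In general, $N(\Delta)\leq (m+1)^{3^{h-1}ht}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear order on $V$. A \textit{ladder} of $\Delta$ of length $s\geq 0$ is a sequence $(M_1,w_1),\dots,(M_s,w_s)$ built as follows. Put $\Gamma_0:=\Delta$ and $V_0:=V$. For $1\leq i\leq s$, the set $M_i$ is a missing face of $\Gamma_{i-1}$ with smallest element $v_i$, and $w_i\in M_i-v_i$. We then put
\[V_i:=V_{i-1}\setminus M_i,\qquad \Gamma_i:=\Gamma_{i-1}(M_i-v_i,V_i)\cap\Gamma_{i-1}(M_i-w_i,V_i).\]
We also require that $v_1<\dots<v_s$.

We claim that $N(\Delta)$ is at most the number of ladders, and argue by induction on $m$. For $m=0$ both numbers are $1$. Otherwise, let $v:=\min V$. The ladders that are empty or satisfy $v_1\neq v$ are exactly the ladders of $\Delta[V-v]$. Since the map $F\mapsto F-v$ is injective on facets, these ladders account for all facets $F$ of $\Delta$ such that $F-v$ is a facet of $\Delta[V-v]$.

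Let $F$ be any other facet. Then $v\in F$, and $F-v+w\in\Delta$ for some $w\notin F$. The non-face $F+w$ contains a missing face $M$, which must contain both $v$ and $w$. Take $(M_1,w_1)=(M,w)$. Then $F\setminus M$ is a facet of $\Gamma_1$, and $F=(F\setminus M)\cup(M-w)$. By induction, the number of facets $F$ that lead to the pair $(M,w)$ is at most the number of ladders that start with $(M,w)$. This proves the claim.

Next, fix a ladder of length $s$. By construction, a set $\sigma\subseteq V_i$ lies in $\Gamma_i$ if and only if
\begin{equation}\label{eqn:Ladder}
\sigma\cup\bigcup_{j\leq i}(M_j-z_j)\in\Delta\qquad\text{for all choices of }z_j\in\{v_j,w_j\}.
\end{equation}
In particular, \eqref{eqn:Ladder} holds for $i=s$ and $\sigma=\emptyset$. Since $M_i\notin\Gamma_{i-1}$, there are elements $z_{ij}\in\{v_j,w_j\}$ for $j<i$, and a missing face $M_i'$ of $\Delta$, such that
\[M_i'\subseteq M_i\cup\bigcup_{j<i}(M_j-z_{ij}).\]
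All proper subsets of $M_i$ lie in $\Gamma_{i-1}$, so $M_i\subseteq M_i'$. Hence $|M_i|\leq h$, and $M_i'$ meets at most $h-2$ of the sets $M_j$ with $j<i$.

If $h=2$, then $M_i'=M_i=\{v_i,w_i\}$ for all $i$, so the set $M_1\cup\dots\cup M_s$ induces a copy of $O_s$ whose missing faces are the $M_i$. This set determines the ladder, and it has $2s\leq 2t$ elements. Part (1) follows.

For part (2), give each index $j$ a label from $\{v_j,w_j,*\}$, uniformly and independently at random. Call $i$ \textit{good} if its label is $*$, and every $j<i$ with $M_i'\cap M_j\neq\emptyset$ has label $z_{ij}$. Each index is good with probability at least $3^{1-h}$, so we may fix a labeling whose set $I$ of good indices satisfies $|I|\geq 3^{1-h}s$. For $j\notin I$, let $z_j$ be the label of $j$, or $v_j$ if this label is $*$. Define
\[W:=\bigcup_{i\in I}\{v_i,w_i\},\qquad \tau:=\bigcup_{i\in I}(M_i\setminus\{v_i,w_i\})\cup\bigcup_{j\notin I}(M_j-z_j).\]
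For $i\in I$ we have $M_i'\subseteq\tau\cup\{v_i,w_i\}$, so $\{v_i,w_i\}$ is a non-face of $\Delta(\tau,W)$. By \eqref{eqn:Ladder}, every subset of $W$ that contains none of these pairs is a face. Thus $\Delta(\tau,W)\cong O_{|I|}$, which gives $s\leq 3^{h-1}t$. Finally, each pair $(M_i,w_i)$ can be written as a word of length $h$ in the elements of $V$ and a blank symbol, starting with $w_i$. A ladder is therefore determined by such a word of length $3^{h-1}ht$.
\end{proof}

\section{Homology and intersections of facets}\label{sec:Facets}
Throughout this section, $h\geq 1$ is an integer, and $\Delta$ is a complex on $V$ whose missing faces have at most $h$ elements. We first show that non-zero homology is always witnessed by $h$ facets, whatever its degree.

\begin{lemma}\label{lem:Witness}
If $\Delta$ is not acyclic, then it has (not necessarily distinct) facets $F_1,\dots,F_h$ such that $F_1\cap\dots\cap F_h=\emptyset$.
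\end{lemma}

\begin{proof}
We use induction on $h$. If $h=1$, then $\Delta$ has a single facet, and this facet is empty because $\Delta$ is not acyclic.

Let $h\geq 2$, and let $F_1$ be any facet. By \eqref{eqn:DeleteAll}, there is a face $\tau$ disjoint from $F_1$ such that $\Gamma:=\Delta(\tau,F_1)$ is not acyclic. No missing face of $\Delta$ is contained in $F_1$, so by Lemma~\ref{lem:Minors}(1), the missing faces of $\Gamma$ have at most $h-1$ elements. The induction hypothesis gives $h-1$ facets of $\Gamma$ with empty intersection. By Lemma~\ref{lem:Minors}(2), these have the form $F_2\cap F_1,\dots,F_h\cap F_1$ for facets $F_2,\dots,F_h$ of $\Delta$.
\end{proof}

For disjoint sets $\tau,R\subseteq V$, let $w(\tau,R)$ be the number of ordered $h$-tuples of facets of $\Delta$ whose intersection contains $\tau$ and is disjoint from $R$. Then $w(\emptyset,\emptyset)=N(\Delta)^h$, and for every $u\in V\setminus(\tau\cup R)$,
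\begin{equation}\label{eqn:Split}
w(\tau,R)=w(\tau+u,R)+w(\tau,R+u).
\end{equation}

\begin{corollary}\label{cor:Vanishing}
Let $\tau\in\Delta$ and $R\subseteq W\subseteq V\setminus\tau$. If $w(\tau,R)=0$, then $\Delta(\tau,W)$ is acyclic.
\end{corollary}

\begin{proof}
Suppose that $\Delta(\tau,W)$ is not acyclic. Its missing faces have at most $h$ elements by Lemma~\ref{lem:Minors}(1), so by Lemma~\ref{lem:Witness} it has $h$ facets with empty intersection. Lemma~\ref{lem:Minors}(2) lifts them to $h$ facets of $\Delta$ whose intersection contains $\tau$ and is disjoint from $W$. Since $R\subseteq W$, we get $w(\tau,R)\geq 1$.
\end{proof}

The following theorem is the main step of the paper.

\begin{theorem}\label{thm:Reduction}
Let $0<p<1$, and write $N:=N(\Delta)$. There exist a set $\mathcal{T}$ of faces of $\Delta$, and a set $R_\tau\subseteq V\setminus\tau$ for each $\tau\in\mathcal{T}$, such that
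\begin{equation}\label{eqn:Budget}
|\tau|\ln(1/p)+p\,|R_\tau|\leq h\ln N\qquad\text{for all }\tau\in\mathcal{T},
\end{equation}
and such that for every integer $i$,
\begin{equation}\label{eqn:Reduction}
\beta_i(\Delta)\leq\sum_{\tau\in\mathcal{T}}\beta_{i-|\tau|}(\Delta(\tau,R_\tau)).
\end{equation}
\end{theorem}

\begin{proof}
Call a triple $(\sigma,R,W)$ \textit{admissible} if $\sigma\in\Delta$, $R\subseteq W\subseteq V\setminus\sigma$, and
\begin{equation}\label{eqn:Admissible}
w(\sigma,R)\leq N^h\,p^{|\sigma|}(1-p)^{|R|}.
\end{equation}
Here $\Delta(\sigma,W)$ is the minor under consideration, and $R$ is the set of elements that we have decided to keep. We claim that for every admissible triple, there exist a set $\mathcal{T}$ of faces $\tau$ with $\sigma\subseteq\tau\subseteq\sigma\cup W$, and sets $R_\tau\subseteq V\setminus\tau$, such that \eqref{eqn:Budget} holds and
\begin{equation}\label{eqn:ReductionLocal}
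\beta_i(\Delta(\sigma,W))\leq\sum_{\tau\in\mathcal{T}}\beta_{i-|\tau|+|\sigma|}(\Delta(\tau,R_\tau))\qquad\text{for all }i.
\end{equation}
The theorem is the case of the admissible triple $(\emptyset,\emptyset,V)$.

We prove the claim by induction on $|W\setminus R|$. If $w(\sigma,R)=0$, then Corollary~\ref{cor:Vanishing} allows us to take $\mathcal{T}=\emptyset$. So assume that $w(\sigma,R)\geq 1$. If $W=R$, then take $\mathcal{T}=\{\sigma\}$ and $R_\sigma=R$. In this case \eqref{eqn:ReductionLocal} is an equality, and \eqref{eqn:Budget} follows by taking logarithms in \eqref{eqn:Admissible}, since $\ln(1-p)\leq -p$. If instead $W\neq R$, then choose any $u\in W\setminus R$. There are two cases.

Suppose first that $w(\sigma+u,R)\geq p\,w(\sigma,R)$. We keep $u$. By \eqref{eqn:Split}, we have $w(\sigma,R+u)\leq(1-p)\,w(\sigma,R)$, so the triple $(\sigma,R+u,W)$ is admissible. It describes the same minor $\Delta(\sigma,W)$, and the claim follows from the induction hypothesis.

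Suppose now that $w(\sigma+u,R)<p\,w(\sigma,R)$. We delete $u$. The triple $(\sigma,R,W-u)$ is admissible, and so is the triple $(\sigma+u,R,W-u)$, provided that $\sigma+u\in\Delta$. Let $\mathcal{T}_0$ and $\mathcal{T}_1$ be the sets of faces that the induction hypothesis gives for these two triples, where $\mathcal{T}_1:=\emptyset$ if $\sigma+u\notin\Delta$. No face in $\mathcal{T}_0$ contains $u$, while every face in $\mathcal{T}_1$ does. Hence the union $\mathcal{T}:=\mathcal{T}_0\cup\mathcal{T}_1$ is disjoint, and each $\tau\in\mathcal{T}$ comes with a well-defined set $R_\tau$ satisfying \eqref{eqn:Budget}. Lemma~\ref{lem:Deletion} now yields \eqref{eqn:ReductionLocal}.
\end{proof}

\section{Upper bounds on Betti numbers}\label{sec:UpperBounds}
For integers $h\geq 2$ and $a\geq 1$, let $\mathcal{C}(h,a)$ be the class of complexes $\Delta$ with the following two properties:
\begin{itemize}
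\item All missing faces of $\Delta$ have at most $h$ elements.
\item For every real $x\geq 1$, every minor of $\Delta$ on a ground set of size at most $xa$ has at most $(ex)^a$ facets.
\end{itemize}
By Lemma~\ref{lem:Minors}(1), this class is closed under taking minors. For its members, Theorem~\ref{thm:Reduction} replaces $x$ by roughly $\sqrt{x}$, at a cost that is polynomial in $x$. The exponents of the successive costs therefore form a geometric series.

\begin{theorem}\label{thm:Iteration}
For every integer $h\geq 2$ and every $\varepsilon>0$, there is a constant $C=C(h,\varepsilon)$ with the following property. If $\Delta\in\mathcal{C}(h,a)$ has a ground set of size at most $xa$, where $x\geq 1$, then
\[b(\Delta)\leq C^a\,x^{(4+\varepsilon)ha}\qquad\text{and}\qquad\reg(\Delta)\leq Ca\ln\ln(3x).\]
\end{theorem}

\begin{proof}
Among all members of $\mathcal{C}(h,a)$ on ground sets of size at most $xa$, let $B(x)$ be the largest total Betti number, and let $K(x)$ be the largest $k$ for which some member has $\beta_{k-1}\neq 0$. Counting faces gives the trivial bounds
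\begin{equation}\label{eqn:Trivial}
B(x)\leq 2^{xa},\qquad K(x)\leq xa.
\end{equation}
Induced subcomplexes are minors, so $\reg(\Delta)\leq K(x)$. It thus suffices to bound $B(x)$ and $K(x)$.

Define $\theta$ by $2/(1-\theta)=4+\varepsilon$, so that $\frac12<\theta<1$. Choose $x_0=x_0(h,\varepsilon)\geq 2h$ such that
\[h\sqrt{ex}\,\ln(ex)\leq x^\theta\qquad\text{for all }x\geq x_0.\]
Let $x>x_0$, and let $\Delta\in\mathcal{C}(h,a)$ have a ground set of size $n\leq xa$. Then $h\ln N(\Delta)\leq ha\ln(ex)$. Apply Theorem~\ref{thm:Reduction} with $p=(ex)^{-1/2}$. By \eqref{eqn:Budget}, every $\tau\in\mathcal{T}$ satisfies
\[|\tau|\leq 2ha\qquad\text{and}\qquad|R_\tau|\leq ha\sqrt{ex}\,\ln(ex)\leq x^\theta a.\]
Using \eqref{eqn:Binomial} with $s=2ha$ and $y=x/(2h)$, we get
\[|\mathcal{T}|\leq\sum_{i=0}^{2ha}\binom{n}{i}\leq\Big(\frac{ex}{2h}\Big)^{2ha}\leq x^{2ha}.\]
Each minor $\Delta(\tau,R_\tau)$ belongs to $\mathcal{C}(h,a)$. Hence \eqref{eqn:Reduction} shows that for all $x>x_0$,
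\begin{equation}\label{eqn:Recurrence}
B(x)\leq x^{2ha}B(x^\theta)\qquad\text{and}\qquad K(x)\leq 2ha+K(x^\theta).
\end{equation}

Given any $x\geq 1$, let $j\geq 0$ be the least integer such that $x^{\theta^j}\leq x_0$. Applying \eqref{eqn:Recurrence} $j$ times and then \eqref{eqn:Trivial}, we obtain
\[B(x)\leq 2^{x_0a}\,x^{2ha(1+\theta+\theta^2+\cdots)}=2^{x_0a}\,x^{(4+\varepsilon)ha}\qquad\text{and}\qquad K(x)\leq(x_0+2hj)a.\]
If $j\geq 1$, then $\theta^{j-1}\ln x>\ln x_0>1$, and so $j<1+\ln\ln x/\ln(1/\theta)$. Since $\ln\ln(3x)\geq\ln\ln 3>0$ for all $x\geq 1$, both assertions follow.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorems \ref{thm:FlagBetti} and \ref{thm:FlagReg}.}]
Take the vertex set of $\Delta$ as its ground set. Every minor of $\Delta$ has missing faces of size at most $2$, and satisfies $\nu\leq t$. By Lemma~\ref{lem:FewFacets}(1) and \eqref{eqn:Binomial}, we infer that $\Delta\in\mathcal{C}(2,2t)$. Now apply Theorem~\ref{thm:Iteration} with $h=2$, $a=2t$, $x=n/(2t)$ and $\varepsilon=\frac14$, noting that $(4+\varepsilon)ha=17t$ and $3x\leq 2n/t$.
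\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:General}.}]
Let $d:=3^{h-1}ht$, and choose an integer $a\geq d$ such that $(a+1)^d\leq e^a$. By Lemma~\ref{lem:FewFacets}(2), if $x\geq 1$, then a minor of $\Delta$ on at most $xa$ elements has at most
\[(xa+1)^d\leq x^d(a+1)^d\leq(ex)^a\]
facets. Thus $\Delta\in\mathcal{C}(h,a)$, where $a$ depends only on $h$ and $t$. Take the vertex set as the ground set, and apply Theorem~\ref{thm:Iteration} with $x=n$ and $\varepsilon=1$. Since $n\geq 3$, the constants can be absorbed into $c$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:Nerve}.}]
Let $A_1,\dots,A_n\subseteq X$ be the given sets. The bound on the Helly number says that the missing faces of the nerve $\Delta$ have at most $h$ elements. By Lemma~\ref{lem:Minors}(2), every facet of a minor $\Delta(\tau,W)$ has the form $\{i\in W:z\in A_i\}$ for some $z\in X$. The Sauer--Shelah lemma~\cite{Sauer} says that a family of subsets of $W$ that shatters no $(a+1)$-set has at most $\sum_{i=0}^{a}\binom{|W|}{i}$ members. Together with \eqref{eqn:Binomial}, this gives $\Delta\in\mathcal{C}(h,a)$. Now apply Theorem~\ref{thm:Iteration} with $x=n/a$ and $\varepsilon=1$.
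\end{proof}

\begin{remark}\label{rem:HellyNeeded}
Having few facets is not enough without a bound on the missing faces. Let $G$ be a disjoint union of $m$ triangles, and for each vertex $v$, let $A_v$ be the set of edges of $G$ that avoid $v$. No edge lies outside three of these $3m$ sets, so their dual VC-dimension is at most $2$. Their nerve is the Alexander dual of the independence complex of $G$, which is a join of $m$ three-point complexes. Hence the nerve has total Betti number $2^m$.
\end{remark}

\begin{remark}
An induced copy of $O_s$ in a flag complex $\Delta$ generates a product of $s$ infinite dihedral groups in the right-angled Coxeter group with nerve $\Delta$. The virtual cohomological dimension of this group is the maximum of $\reg(\Delta)$ over all fields~\cite{CKV}. Thus by Theorem~\ref{thm:FlagReg}, a right-angled Coxeter group with $n\geq 2t$ generators and no subgroup isomorphic to $\mathbb{Z}^{t+1}$ has virtual cohomological dimension at most $Ct\ln\ln(2n/t)$.
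\end{remark}

\section{Forbidden induced subgraphs}\label{sec:Forbidden}
The lower bounds below come from joins, as in \cite{Adamaszek,ANT}. By K\"{u}nneth's formula, the total Betti number of a join is the product of the total Betti numbers of its factors.

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:Dichotomy}.}]
Let $H$ be complete multipartite with $t+1$ parts, each of size at most $2$. Then $H$ is an induced subgraph of the graph of $O_{t+1}$. So the clique complex of an induced-$H$-free graph satisfies $\nu\leq t$, and the upper bound follows from Theorem~\ref{thm:FlagBetti}. For the lower bound, take the complete $t$-partite graph on $n$ vertices whose parts are as equal as possible. It has no clique of size $t+1$, so it does not contain $H$. Its clique complex is a join of $t$ discrete sets, and its total Betti number is at least $(\lfloor n/t\rfloor-1)^t$. This is at least $(n/2t)^t$ when $n\geq 3t$.

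Now let $H$ be arbitrary. Suppose first that its complement $\overline{H}$ has maximum degree at most $1$. Then $H$ is complete multipartite with parts of size at most $2$, so it is an induced subgraph of the graph of $O_{t+1}$ for some $t\geq 1$. As above, $b_H(n)$ is bounded by a polynomial.

Otherwise, $\overline{H}$ contains an induced path on three vertices, or a triangle. In the first case, let $G$ be a disjoint union of $\lfloor n/6\rfloor$ triangles, and in the second case, let $G$ be a disjoint union of $\lfloor n/6\rfloor$ hexagons. Then $G$ has no induced copy of $\overline{H}$, so $\overline{G}$ has no induced copy of $H$. The clique complex of $\overline{G}$ is the join of the independence complexes of the components of $G$. For a triangle this complex consists of three points, and for a hexagon it consists of two filled triangles connected by three disjoint edges. Both have total Betti number $2$, and therefore $b_H(n)\geq 2^{\lfloor n/6\rfloor}$.
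\end{proof}

\begin{remark}\label{rem:Planes}
If all $t+1$ parts of $H$ have size $2$, then the lower bound can be improved. The point-line incidence graph of a projective plane of order $q$ has $2(q^2+q+1)$ vertices and girth $6$. It is therefore a flag complex with $\nu=1$ and $\beta_1=q^3$; cf.~\cite{ANT}. The induced matching number is additive over disjoint unions, so the join of $t$ copies has $\nu=t$. For fixed $t$, this gives $b_H(n)=\Omega(n^{3t/2})$.
\end{remark}

\section{Concluding Remarks}\label{sec:Remarks}
Theorem~\ref{thm:Dichotomy} determines the degree of growth of $b_H(n)$ up to an absolute constant factor, but it does not determine the degree itself. Let $H_t$ be the graph of $O_{t+1}$. By Remark~\ref{rem:Planes}, and by letting $\varepsilon$ tend to $0$ in Theorem~\ref{thm:Iteration}, every limit point of $\ln b_{H_t}(n)/\ln n$ lies between $3t/2$ and $16t$.

\begin{problem}
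Does $\ln b_{H_t}(n)/\ln n$ converge as $n\to\infty$? If so, is the limit a linear function of $t$, and is it independent of $\Bbbk$?
\end{problem}

For flag complexes, our proof charges homology to pairs of facets, but it restarts the count of pairs in every round of \eqref{eqn:Recurrence}. One may ask whether a single count suffices:

\begin{problem}
Does every flag complex $\Delta$ satisfy $b(\Delta)\leq N(\Delta)^2$?
\end{problem}

The exponent $2$ could not be lowered. For $m\geq 2$, the complex whose facets are the rows and columns of an $m\times m$ array is flag, has $2m$ facets, and satisfies $\beta_1=(m-1)^2$.

\begin{thebibliography}{99}

\bibitem{Adamaszek}
M.~Adamaszek, \emph{Extremal problems related to Betti numbers of flag complexes}, Discrete Appl. Math. \textbf{173} (2014), 8--15.

\bibitem{ANT}
K.~Adiprasito, E.~Nevo, and M.~Tyomkyn, \emph{On Betti numbers of flag complexes with forbidden induced subgraphs}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 567--600.

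\bibitem{Alekseev}
V.~E. Alekseev, \emph{An upper bound for the number of maximal independent sets in a graph}, Discrete Math. Appl. \textbf{17} (2007), 355--359.

\bibitem{BalasYu}
E.~Balas and C.~S. Yu, \emph{On graphs with polynomially solvable maximum-weight clique problem}, Networks \textbf{19} (1989), 247--253.

\bibitem{BaranyKalai}
I.~B\'{a}r\'{a}ny and G.~Kalai, \emph{Helly-type problems}, Bull. Amer. Math. Soc. \textbf{59} (2022), 471--502.

\bibitem{ChongNevo}
K.~F.~E. Chong and E.~Nevo, \emph{Flag complexes and homology}, J. Combin. Theory Ser. A \textbf{182} (2021), 105466.

\bibitem{CKV}
A.~Constantinescu, T.~Kahle, and M.~Varbaro, \emph{Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. \textbf{155} (2019), 1076--1097.

\bibitem{DHS}
H.~Dao, C.~Huneke, and J.~Schweig, \emph{Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. \textbf{38} (2013), 37--55.

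\bibitem{Forman}
R.~Forman, \emph{Morse theory and evasiveness}, Combinatorica \textbf{20} (2000), 489--504.

\bibitem{Frohmader}
A.~Frohmader, \emph{Face vectors of flag complexes}, Israel J. Math. \textbf{164} (2008), 153--164.

\bibitem{JS}
T.~Januszkiewicz and J.~\'{S}wi\k{a}tkowski, \emph{Hyperbolic Coxeter groups of large dimension}, Comment. Math. Helv. \textbf{78} (2003), 555--583.

\bibitem{Katzman}
M.~Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{KleitmanWinston}
D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Sauer}
N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Yolov}
N.~Yolov, \emph{Blocker size via matching minors}, Discrete Math. \textbf{341} (2018), 2237--2242.

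\end{thebibliography}

\end{document}
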